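\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}{Claim}

\newcommand{\ML}{\mathrm{ML}}
\newcommand{\muML}{\mu\mathrm{ML}}
\newcommand{\mucML}{\mu_c\mathrm{ML}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Cst}{\mathrm{Cst}}
\newcommand{\Sub}{\mathit{Sub}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\Dia}{\Diamond}
\renewcommand{\phi}{\varphi}

\title{Constructive fixpoints via continuous formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
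This paper characterizes the constructive formulas of the modal
$\mu$-calculus: those whose least fixpoint is reached in at most $\omega$
steps on every model. We prove that every such fixpoint is computed by
iterating the formula a fixed finite number of times and then iterating its
Scott continuous part. This yields a continuous formula with the same least
fixpoint, which is basic modal if the original formula is, and a syntactic
fragment capturing constructivity. These results answer two questions of
Fontaine and Venema.

We derive them from a general theorem on $\omega$-th approximants. As a
further application, we show that a $\mu$-formula is axiomatizable by a
first-order theory iff it can be built from basic modal formulas using
$\wedge$, $\vee$, $\Box$ and greatest fixpoints. All characterizations are
effective.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to show that, after a bounded initial phase, continuity is the only
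reason why a least fixpoint of the modal $\mu$-calculus can converge within
$\omega$ steps on all models.

\subsection{Continuity and constructivity}
A formula $\phi$ that is positive in $p$ has the finite approximants
\[
\phi^0:=\bot,\qquad \phi^{n+1}:=\phi[\phi^n/p].
\]
It is \emph{constructive} in $p$ if $\mu p.\phi$ is equivalent to
$\bigvee_n\phi^n$ on all Kripke models. The usual sufficient condition is that
$\phi$ be \emph{continuous} in $p$, that is, preserve directed unions as an
operation on the value of $p$. \citet{F08} showed that the continuous formulas
are, up to equivalence, those in which $p$ occurs only under $\wedge$, $\vee$,
$\Dia$ and least fixpoints of the same kind.

The condition is not necessary. The formulas $\Box p\wedge\Box\Box\bot$ and
$\nu x.p\wedge\Dia x$ are constructive and not continuous. They do, however,
have the same least fixpoints as the continuous formulas $\Box\Box\bot$ and
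$\bot$. \citet{FV18} leave the following problems open.
\begin{enumerate}
\item[(A)] Given a constructive $\phi$, can one find a continuous $\psi$ with
$\mu p.\phi\equiv\mu p.\psi$?
\item[(B)] Is there a syntactic fragment that contains, up to equivalence,
exactly the constructive formulas?
\end{enumerate}
They also record that the decidability of constructivity is open.

Problem~(A) needs a comment. A formula in which $p$ is not free is continuous
in $p$, so that $\psi:=\mu p.\phi$ is a literal but uninformative solution. The
substance of the problem is to find $\psi$ without using the fixpoint that it
is meant to explain. In particular, $\psi$ should be free of fixpoint
operators whenever $\phi$ is. We solve the problem in this stronger form.

\subsection{Closure ordinals}
Constructivity says that the \emph{closure ordinal} of $\phi$ is at most
$\omega$. \citet{O99} proved that it is decidable whether this ordinal is
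finite. \citet{C10} realized all ordinals below $\omega^2$ as closure
ordinals, and \citet{GS19} realized $\omega_1$. The results closest to ours
concern systems of equations whose variables are not in the scope of any
further fixpoint operator. For these, \citet{ABL24} prove that countable
closure ordinals lie below $\omega^2$, and \citet{NPS26} show in addition that
one can decide whether the closure ordinal is countable. These theorems bound
the length of the iteration. Problems (A) and~(B) concern the form of the
formula, and they allow $p$ to occur under arbitrarily nested fixpoints.

\subsection{Contribution}
To each $\phi$ we associate a formula $\phi^c(p,s)$, its \emph{continuous
part}. It is continuous in $p$, and says roughly that $\phi$ can be verified
from all points of $s$ and finitely many points of $p$. The fixpoints
\[
\lambda_k:=\mu p.\phi^c(p,\phi^k)
\]
all lie below $\phi^\omega=\bigvee_n\phi^n$. Our main result,
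Theorem~\ref{t:main}, states that if $\rho$ is positive in $p$ and
$\rho(\phi^\omega)$ is valid, then $\rho(\lambda_k)$ is valid for a number $k$
computable from $\phi$ and $\rho$. It holds for all $\mu$-formulas, and for
systems of equations.

It follows that $\phi$ is constructive iff $\mu p.\phi\equiv\lambda_k$ for some
$k$. This solves (A) and leads to a solution of~(B), with decidability as a
by-product. We also show that restricting all fixpoints of the $\mu$-calculus
to constructive ones gives exactly the expressive power of the continuous
$\mu$-calculus. Finally, we characterize and decide the $\mu$-formulas that are
axiomatizable by a first-order theory. For axiomatizability by a single
first-order formula, the corresponding results are van Benthem's theorem and
the decidability theorem of \citet{O99}.

\medskip
\paragraph{\textit{Overview}}
In \S\ref{s:prel} we collect the facts that we use. In \S\ref{s:cont} we define
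the continuous part of a system, and in \S\ref{s:approx} we prove the main
theorem. The characterization results are in \S\ref{s:char}, and
\S\ref{s:future} lists some remaining questions.

\section{Preliminaries}\label{s:prel}

\subsection{The modal $\mu$-calculus}
Formulas of $\muML$ are built from $\top$, $\bot$ and literals $q,\neg q$ by
means of $\wedge,\vee,\Dia,\Box,\mu x,\nu x$, where bound variables are not
negated. Negation and implication of arbitrary formulas are abbreviations. A
formula is \emph{positive} in $p$ if $\neg p$ does not occur in it. Every
monotone formula is equivalent to a positive one \citep{DH00}, so we only
consider constructivity for positive formulas. The fixpoint-free, or
\emph{basic modal}, formulas form the set $\ML$. Bound variables are renamed
whenever necessary.

Kripke models $(S,R,V)$ may have any cardinality and any branching degree. We
write $\sem{\phi}$ for the set of points satisfying $\phi$. The formulas
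$\Dia^*\phi:=\mu x.\phi\vee\Dia x$ and $\Box^*\phi:=\nu x.\phi\wedge\Box x$
quantify over the points reachable in zero or more steps. Truth is invariant
under bisimulation. In particular it depends only on the generated submodel,
and every satisfiable formula holds at the root of a tree. Validity is
decidable. See \citet{BW18} for these facts.

A \emph{system} is a tuple $\bar\phi=(\phi_1,\dots,\phi_m)$ of formulas
positive in letters $\bar p=(p_1,\dots,p_m)$. Its approximants are
$\bar\phi^0:=(\bot,\dots,\bot)$ and
$\bar\phi^{n+1}:=\bar\phi[\bar\phi^n/\bar p]$, and we put
$\sem{\phi_i^\omega}:=\bigcup_n\sem{\phi_i^n}$. For a formula $\rho$ we write
$\rho(\bar\xi)$ for $\rho[\bar\xi/\bar p]$. Likewise $\rho(\bar\phi^\omega)$
means $\rho$ evaluated with each $p_i$ interpreted as $\sem{\phi_i^\omega}$.
Operations and inclusions on tuples are componentwise.

\subsection{The continuous fragment}
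For a finite set $X$ of letters and a set $\cF$ of formulas, $\Con_X(\cF)$ is
given by the grammar
\[
\gamma::= x\mid\alpha\mid\gamma\wedge\gamma\mid\gamma\vee\gamma\mid
\Dia\gamma\mid\mu y.\gamma',
\]
where $x\in X$, the \emph{side formula} $\alpha\in\cF$ has no free letter in
$X$, and $\gamma'\in\Con_{X\cup\{y\}}(\cF)$.

\begin{fact}\label{f:con}
\begin{enumerate}
\item Formulas in $\Con_X(\muML)$ preserve directed unions in the letters of
$X$ \citep{F08}. Hence a system of formulas in $\Con_{\bar p}(\muML)$ reaches
its least solution in at most $\omega$ steps.
\item If $\gamma_y\in\Con_{X\cup Y}(\cF)$ for $y\in Y$, with $Y$ finite and
disjoint from $X$, then the components of the least solution of the equations
$y=\gamma_y$ are effectively definable in $\Con_X(\cF)$.
\end{enumerate}
\end{fact}

Part~(2) is Beki\v{c} elimination \citep{AN01}: one removes the unknowns one at
a time, substituting $\mu y.\gamma_y$ for $y$.

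The \emph{continuous $\mu$-calculus} $\mucML$ \citep{CFVZ20} is the least set
of formulas that contains the constants and literals, is closed under negation
and the Boolean and modal connectives, and contains $\mu x.\gamma$ whenever
$\gamma\in\Con_{\{x\}}(\mucML)$. Induction on formulas shows that it includes
each $\Con_X(\mucML)$ and is closed under subformulas and substitution.

\subsection{Games and automata}
Fix a system $\bar\phi$ whose bound variables are distinct from each other and
from its free letters. Let $\Sub$ consist of the $p_i$ and all subformulas of
the $\phi_i$. The \emph{expansion} $\widehat\chi$ of $\chi\in\Sub$ is obtained
by repeatedly replacing free occurrences of bound variables by the fixpoint
formulas that bind them. Thus $\widehat{\phi_i}=\phi_i$. From now on, bound
variables do not count as literals.

The \emph{evaluation game} on a model has positions $(v,\chi)\in S\times\Sub$.
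Player $\exists$ chooses a disjunct at $\vee$ and a successor at $\Dia$, and
$\forall$ does so at $\wedge$ and $\Box$. At a fixpoint formula and at its
bound variable there is a single move, to the body of that formula; we assign
these positions to $\exists$. At a constant or literal the play ends, and
$\exists$ wins iff it is true. A player who has to move and cannot, loses.
Infinite plays are decided by a parity condition on the formulas visited.

\begin{fact}[\citealp{EJ91,BW18}]\label{f:eval}
Player $\exists$ wins from $(v,\chi)$ if $v\in\sem{\widehat\chi}$, and
$\forall$ wins otherwise. Each player has a positional strategy that wins from
all of that player's winning positions.
\end{fact}

The \emph{cover modality} is given by
$\nabla\Phi:=\Box\bigvee\Phi\wedge\bigwedge_{\phi\in\Phi}\Dia\phi$. Call a
relation $Z\subseteq B\times W$ \emph{full} if its domain is $B$ and its range
is $W$. Then $\nabla\Phi$ holds at $v$ iff there is a full relation
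$Z\subseteq\Phi\times R[v]$ with $w\in\sem{\phi}$ for all $(\phi,w)\in Z$. This
is the description of $\nabla$ by relation lifting \citep{M99}.

Let $C$ be the power set of a finite set of letters, and let $c(v)\in C$, the
\emph{label} of $v$, consist of those that are true at $v$. A \emph{disjunctive
automaton} has a finite set $A$ of states, an initial state $a_I$, a parity
condition on $A^\omega$, and a family $\Delta(a,c)$ of subsets of $A$ for each
$a\in A$ and $c\in C$. At a position $(a,v)$ of its acceptance game, $\exists$
chooses $B\in\Delta(a,c(v))$ and a full relation $Z\subseteq B\times R[v]$, and
$\forall$ chooses the next position from $Z$. A player who cannot move loses,
and $\exists$ wins an infinite play iff its states satisfy the parity
condition. The point $v$ is \emph{accepted from} $a$ if $\exists$ wins from
$(a,v)$.

\begin{fact}\label{f:aut}
\begin{enumerate}
\item From a formula one can compute a disjunctive automaton that accepts from
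$a_I$ exactly the points satisfying the formula. It is decidable whether a
state accepts some point \citep{JW95}.
\item From an $\omega$-regular language $L\subseteq C^\omega$ one can compute a
formula saying that the labels along every infinite path from the current
point form a word in $L$ \citep{D94}.
\item A game on a finite graph with an $\omega$-regular winning condition is
determined. One can compute the winner and a finite-memory winning strategy
\citep{BL69}.
\end{enumerate}
\end{fact}

\section{The continuous part of a system}\label{s:cont}

In this section we define $\bar\phi^c$ and compare it with $\bar\phi$. The
definition is a variant of the translation into the continuous fragment due to
\citet{F08} and \citet{FV18}. It has extra parameters $\bar s$, which may be
used without any finiteness restriction.

\subsection{Introducing the continuous part}
Call a member of $\Sub$ an \emph{atom} if it is a constant, a literal, or of
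the form $\Dia\theta$ or $\Box\theta$.

\begin{lemma}\label{l:onestep}
For each $\chi\in\Sub$ one can compute a positive Boolean combination $e_\chi$
of atoms such that $\widehat\chi$ is equivalent to the result of replacing each
atom $a$ of $e_\chi$ by $\widehat a$. If $\bar\phi$ is basic modal, then these
atoms are subformulas of $\chi$.
\end{lemma}

\begin{proof}
Consider the finite parity game on $\Sub$ which follows the rules of the
evaluation game from $\chi$ and stops at the first atom. For a set $W$ of atoms
at which it can stop, declare $\exists$ the winner at the members of $W$ and
$\forall$ at the other atoms. Let $e_\chi$ be the disjunction of the formulas
$\bigwedge W$ for which $\exists$ wins from $\chi$.

Given a point $v$, let $W_v$ consist of those of these atoms whose expansion
holds at $v$. Since winning is monotone in $W$, the expanded $e_\chi$ holds at
$v$ iff $\exists$ wins with $W_v$. The winner with $W_v$ also wins the
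evaluation game from $(v,\chi)$, by switching to a winning strategy on reaching
an atom. Now apply Fact~\ref{f:eval}.
\end{proof}

\begin{definition}
Take fresh letters $\bar s=(s_1,\dots,s_m)$ and $y_\chi$, for $\chi\in\Sub$.
Put
\[
\chi^\circ:=\widehat\chi(\bar s),\qquad
\chi^+:=\widehat\chi(\bar p\vee\bar s).
\]
Translate atoms by
\[
p_i^*:=p_i\vee s_i,\qquad
(\Dia\theta)^*:=\Dia(y_\theta\vee\theta^\circ),\qquad
(\Box\theta)^*:=\Box\theta^\circ,
\]
and $a^*:=a$ for constants and other literals. Let $e_\chi^*$ be $e_\chi$ with
each atom $a$ replaced by $a^*$. The \emph{continuous part}
$\phi_i^c(\bar p,\bar s)$ of $\phi_i$ is the component $y_{\phi_i}$ of the least
solution of
\begin{equation}\label{eq:sys}
y_\chi=e_\chi^*\qquad(\chi\in\Sub).
\end{equation}
For $k\in\mathbb N$ we put $\bar\psi_k:=\bar\phi^c[\bar\phi^k/\bar s]$, and we
let $\bar\lambda_k$ be the least solution of $\bar p=\bar\psi_k$.
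\end{definition}

\begin{example}
Let $r\geq1$ and $\phi=(\Box p\wedge\Box^r\bot)\vee(q\wedge\Dia p)$. Then
\[
\phi^c\equiv(\Box s\wedge\Box^r\bot)\vee(q\wedge\Dia(p\vee s)).
\]
Since $\Box^j\bot$ implies $\phi^j$ for $j\leq r$, we have
$\lambda_k\equiv\mu p.\phi$ for $k\geq r-1$. If $q$ is false everywhere and
$k<r-1$, then $\lambda_k$ denotes $\Box^{k+1}\bot$ and $\mu p.\phi$ denotes
$\Box^r\bot$. So the length of the initial phase must depend on the formula.
\end{example}

\subsection{Basic properties of the continuous part}

\begin{lemma}\label{l:syntax}
Let $\cF$ be one of $\ML$, $\mucML$ and $\muML$, and suppose that all $\phi_i$
belong to $\cF$. Then $\psi_{k,i}\in\cF\cap\Con_{\bar p}(\cF)$ and
$\lambda_{k,i}\in\Con_\varnothing(\cF)$. Every literal of $\bar\lambda_k$ is a
literal of $\bar\phi$.
\end{lemma}

\begin{proof}
The formulas $\theta^\circ$, $\Box\theta^\circ$ and $\phi_i^k$ are in $\cF$ and
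contain no $p_j$ and no $y_\chi$. So the membership of
$\Con_{\bar p}(\cF)$ and $\Con_\varnothing(\cF)$ follows from
Fact~\ref{f:con}(2). For $\cF\neq\ML$ we have
$\Con_{\bar p}(\cF)\subseteq\cF$. For $\cF=\ML$, the formula $e_\chi^*$ contains
$y_\theta$ only for proper subformulas $\theta$ of $\chi$, and we solve
\eqref{eq:sys} by substitution, without fixpoint operators. The last statement
is clear from the construction.
\end{proof}

\begin{lemma}\label{l:below}
In every model, $\sem{\bar\phi^c}\subseteq\sem{\bar\phi(\bar p\vee\bar s)}$ and
$\sem{\bar\lambda_k}\subseteq\sem{\bar\phi^\omega}$.
\end{lemma}

\begin{proof}
Interpret each $y_\chi$ as $\sem{\chi^+}$. Since $\theta^\circ$ implies
$\theta^+$, each $a^*$ then implies $a^+$. By Lemma~\ref{l:onestep} this
interpretation is a prefixpoint of \eqref{eq:sys}, which proves the first
inclusion. Induction on $n$ now gives
$\sem{(\bar\psi_k)^n}\subseteq\sem{\bar\phi^{k+n}}$, and the second inclusion
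follows by Fact~\ref{f:con}(1).
\end{proof}

The first inclusion has a partial converse. Call a tree model
\emph{homogeneous} if every node other than the root has infinitely many
siblings that agree with it on all formulas $\chi^\circ$, $\chi\in\Sub$.

\begin{lemma}\label{l:finite}
In a homogeneous tree model in which all $V(p_i)$ are finite,
$\sem{\bar\phi(\bar p\vee\bar s)}\subseteq\sem{\bar\phi^c}$.
\end{lemma}

\begin{proof}
Let $U$ be the finite set consisting of the members of the $V(p_i)$ and their
ancestors. Outside $U$, the formulas $\theta^+$ and $\theta^\circ$ agree.
Interpret the $y_\chi$ by the least solution of \eqref{eq:sys}. We show that
$\chi^+$ implies $y_\chi$ at $v$, for all $\chi$, by induction on the number of
proper descendants of $v$ in $U$. By Lemma~\ref{l:onestep} it suffices to show
that $a^+$ implies $a^*$ at $v$ for each atom $a$. For constants and literals
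the two are equal.

Suppose that a child $w$ of $v$ satisfies $\theta^+$. If $w\notin U$, it
satisfies $\theta^\circ$. If $w\in U$, it satisfies $y_\theta$ by the induction
hypothesis. In both cases $v$ satisfies $(\Dia\theta)^*$.

Suppose that all children of $v$ satisfy $\theta^+$, and let $w$ be one of
them. By homogeneity $w$ agrees on $\theta^\circ$ with a sibling $w'\notin U$.
Since $w'$ satisfies $\theta^\circ$, so does $w$. Hence $v$ satisfies
$(\Box\theta)^*$.
\end{proof}

\section{The approximation theorem}\label{s:approx}

We can now state our main result.

\begin{theorem}\label{t:main}
From a system $\bar\phi$ and a formula $\rho$ positive in $\bar p$, one can
compute a number $k$ such that
\[
\rho(\bar\phi^\omega)\text{ is valid}\quad\text{iff}\quad
\rho(\bar\lambda_k)\text{ is valid}.
\]
\end{theorem}

The idea of the proof is as follows. In a countermodel to
$\rho(\bar\lambda_k)$, interpret $\bar s$ as $\bar\phi^k$, so that points
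outside $\bar s$ enter the iteration only after stage $k$. We shall find
another model in which each finite stage contains only finitely many points
outside $\bar s$. There Lemma~\ref{l:finite} applies at every stage. In
\S\ref{ss:stretch} we prove the required statement for distances in weighted
graphs, and in \S\ref{ss:cert} we express lower bounds on stages by such
distances.

\subsection{Stretching distances}\label{ss:stretch}
A \emph{graph scheme} over $C$ consists of a finite set $Q$ and, for each
$c\in C$, three relations $E^0_c,E^1_c,D_c\subseteq Q\times Q$ and two sets
$\mathit{Src}_c,\mathit{Tgt}_c\subseteq Q$. It associates with each
$C$-labelled tree $T$ a weighted graph on $T\times Q$. This graph has
\begin{itemize}
\item an edge $(v,q)\to(v,q')$ of weight $j\in\{0,1\}$ if
$(q,q')\in E^j_{c(v)}$;
\item an edge $(v,q)\to(w,q')$ of weight $0$ if $w$ is a child of $v$ and
$(q,q')\in D_{c(w)}$.
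\end{itemize}
A vertex $(v,q)$ is a \emph{source} if $q\in\mathit{Src}_{c(v)}$, and a
\emph{target} if $q\in\mathit{Tgt}_{c(v)}$. Let $d(x)$ be the least weight of a
path, possibly empty, from $x$ to a target, and $d(x)=\infty$ if there is none.

\begin{proposition}\label{p:stretch}
From a graph scheme and a formula $\Theta$ over $C$ one can compute a number
$k$ with the following property. Suppose that $\Theta$ holds at the root of a
tree in which $d(x)>k$ for all sources $x$. Then $\Theta$ holds at the root of
a tree in which
\begin{enumerate}
\item[(a)] for each $n$, only finitely many sources $x$ have $d(x)\leq n$;
\item[(b)] every node other than the root has infinitely many siblings with
the same label.
\end{enumerate}
\end{proposition}

The proof replaces a numerical bound by an $\omega$-regular condition, and
recovers a bound from the memory of a strategy. This method comes from the
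theory of cost automata \citep{CL08}, and the device of letting a player select
edges as the play proceeds comes from \citet{B15}. The dichotomy of
\citet{NPS26} is also proved by means of a finite game.

\begin{proof}
Take a disjunctive automaton for $\Theta$. We define a game between Builder and
Pathfinder. First Builder chooses a label $c_0$, and we put $a_0:=a_I$. At the
start of round $t\geq0$, pairs $(a_0,c_0),\dots,(a_t,c_t)$ have been chosen. We
regard $c_0\cdots c_t$ as a tree with one branch, and call $\{t\}\times Q$
\emph{level} $t$ of its graph. The round has three steps.
\begin{enumerate}
\item Pathfinder \emph{selects} some of the edges ending in level $t$. A vertex
is \emph{reached} if a possibly empty path of selected edges leads to it from a
source. If a target is reached, the play stops and Pathfinder wins.
\item Builder chooses a set $\Gamma\subseteq A\times C$ whose projection to $A$
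belongs to $\Delta(a_t,c_t)$.
\item Pathfinder chooses $(a_{t+1},c_{t+1})\in\Gamma$.
\end{enumerate}
A player who cannot move loses. Call an infinite path \emph{heavy} if it uses
edges of weight $1$ infinitely often. Pathfinder wins an infinite play iff
$a_0a_1\cdots$ violates the parity condition and there is no heavy path of
selected edges.

The set $N_t:=\{q\mid(t,q)\text{ is reached}\}$ is determined by $N_{t-1}$,
$c_t$ and the selection in round $t$. So the game is played on a finite graph.
The existence of a heavy selected path is an $\omega$-regular property: either
one level contains a selected cycle of positive weight, or there is a heavy
path through infinitely many levels, which a B\"uchi automaton can guess. Thus
Fact~\ref{f:aut}(3) applies.

\begin{claim}\label{cl:path}
If Pathfinder wins, then one can compute $k$ such that every tree whose root
satisfies $\Theta$ has a source $x$ with $d(x)\leq k$.
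\end{claim}

\noindent\textit{Proof of Claim.}
Compute a finite-memory winning strategy for Pathfinder. The
\emph{configuration} of round $t$ consists of $a_t$, $c_t$, $N_t$ and the
memory state at the end of step~(1). Let $K$ be the number of possible
configurations, and put $k:=(K|Q|+1)|Q|$.

Take a tree whose root $v_0$ satisfies $\Theta$, and a winning strategy for
$\exists$ from $(a_I,v_0)$. Let Builder simulate it, maintaining a node $v_t$
with label $c_t$. If $\exists$ chooses $Z$ at $(a_t,v_t)$, then Builder plays
$\Gamma:=\{(b,c(w))\mid(b,w)\in Z\}$. After Pathfinder's reply we choose
$v_{t+1}$ with label $c_{t+1}$ such that $(a_{t+1},v_{t+1})\in Z$.

Builder can always move, and an infinite play would satisfy the parity
condition. Since Pathfinder wins, a target is therefore reached in some round
$t^*$. Choose a selected path $\pi$ from a source to this target, without
repeated vertices. It is also a path in the graph of the tree, so it suffices
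to bound its weight by $k$.

Call a level \emph{charged} if $\pi$ uses an edge of weight $1$ in it. Each
level contributes less than $|Q|$ to the weight of $\pi$. If this weight
exceeds $k$, there are more than $K|Q|$ charged levels before $t^*$. Two of
them, say $t<t'$, have the same configuration and the same $q\in Q$ at the last
vertex of $\pi$ in that level.

Now consider the play in which Builder repeats forever the moves made in
rounds $t,\dots,t'-1$. Pathfinder's replies repeat as well. The play never
stops, because the original play did not stop in rounds $t,\dots,t'$. The
segment of $\pi$ from $(t,q)$ to $(t',q)$ has positive weight, and its
translates concatenate to a heavy selected path. So Pathfinder loses a play
consistent with the winning strategy, a contradiction. This proves
Claim~\ref{cl:path}.

\begin{claim}\label{cl:build}
If Builder wins, then $\Theta$ holds at the root of a tree satisfying (a)
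and~(b).
\end{claim}

\noindent\textit{Proof of Claim.}
Fix a winning strategy for Builder and an injection
$h\colon(A\times C\times\mathbb N)^*\to\mathbb N$. The nodes of our tree will
be words over $A\times C\times\mathbb N$. The empty word has state $a_I$ and
the label first chosen by Builder. A word ending in $(a,c,j)$ has state $a$ and
label $c$. Define the \emph{budget} of a vertex $y$ by
\[
b(y):=\max\{h(u)-\mathrm{weight}(\pi)\mid
\pi\text{ is a path from a source }(u,q)\text{ to }y\},
\]
with $\max\varnothing=-\infty$. The budget of $(v,q)$ depends only on the
branch leading to $v$. Call an edge $x\to y$ of weight $j$ \emph{tight} if
$b(y)=b(x)-j\geq0$.

Along tight edges the budget is a natural number which never increases, and
which decreases at each edge of weight $1$. So there is no heavy path of tight
edges. Moreover, suppose that $b(y)\geq0$ and that $\pi$ attains the maximum
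for $y$. Each initial segment of $\pi$ attains the maximum for its endpoint,
since otherwise $\pi$ could be improved. Hence all edges of $\pi$ are tight.

We build the tree recursively. For a node $v$, consider the play in which
Pathfinder follows the branch to $v$ and always selects the tight edges, while
Builder uses the winning strategy. No target is reached, and Builder replies
at $v$ with some set $\Gamma_v$. The children of $v$ are the words $v(a,c,j)$
with $(a,c)\in\Gamma_v$ and $j\in\mathbb N$. This ensures~(b).

An infinite branch is a play won by Builder which has no heavy selected path.
Its states therefore satisfy the parity condition. So $\exists$ wins the
acceptance game by pairing each child with its state, and the root satisfies
$\Theta$. Finally, every vertex with nonnegative budget is reached, so all
targets have negative budget. This means that $d(u,q)>h(u)$ for every source
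$(u,q)$. Since $h$ is injective, (a) follows. This proves
Claim~\ref{cl:build}.

\medskip
If Builder wins, we take $k=0$. If Pathfinder wins, we take the number of
Claim~\ref{cl:path}, for which the hypothesis of the proposition cannot hold.
\end{proof}

\subsection{Certificates}\label{ss:cert}
Given a tree model, let $\cE_n$ be the evaluation game of $\bar\phi$ with
$\bar p$ interpreted as $\sem{\bar\phi^n}$, and let $W_n$ be the set of
positions won by $\forall$. These games have the same moves, and
Fact~\ref{f:eval} gives $W_0\supseteq W_1\supseteq\cdots$ and
\begin{equation}\label{eq:W}
(v,p_i)\in W_n\iff v\notin\sem{\phi_i^n},\qquad
(v,\phi_i)\in W_n\iff v\notin\sem{\phi_i^{n+1}}.
\end{equation}

Put $Q:=\Sub$. An \emph{annotation} adds to each label $c$ two relations
$E^0_c,D_c$ on $Q$ and a set $\mathit{Tgt}_c\subseteq Q$, coded by finitely many
fresh letters. We always take $E^1_c:=\{(p_i,\phi_i)\mid 1\leq i\leq m\}$. An
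annotation thus determines a weighted graph on the positions of the evaluation
game, and a function $d$. Vertices that are not targets are called
\emph{live}.

\begin{definition}
An annotation is a \emph{certificate} if it satisfies the following conditions.
\begin{enumerate}
\item[(C1)] Every edge of weight $0$ starts at a live vertex and is a move of
the evaluation game.
\item[(C2)] At a live position of $\exists$, every move is an edge of weight
$0$. At a live position of $\forall$, at least one move is.
\item[(C3)] If $(v,\chi)$ is live and $\chi$ is a constant or a literal other
than the $p_i$, then $\chi$ is false at $v$.
\item[(C4)] Every infinite path of edges of weight $0$ is a play won by
$\forall$.
\end{enumerate}
\end{definition}

One can compute a formula $\mathit{Cert}$ that holds at the root of an
annotated tree iff the annotation is a certificate. Indeed, (C1)--(C3) have the
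form $\Box^*\alpha$ with $\alpha\in\ML$, because an edge to a child is recorded
in the label of that child. For paths that eventually stay at one node, (C4) is
a condition on single labels. For the other paths, it is an $\omega$-regular
condition on every infinite branch, and Fact~\ref{f:aut}(2) applies.

\begin{lemma}\label{l:sound}
In a tree with a certificate, $d(v,p_i)>n$ implies $v\notin\sem{\phi_i^n}$.
\end{lemma}

\begin{proof}
By \eqref{eq:W} it suffices to prove, by induction on $n$, that $d(x)>n$
implies $x\in W_n$. Every vertex $y$ reachable from $x$ by edges of weight $0$
has $d(y)>n$, and so is live. By (C2), $\forall$ can keep the play of $\cE_n$
on these edges without getting stuck. By (C3) and (C4) he wins all such plays,
except possibly those ending at some $(w,p_j)$. If $n=0$, then $p_j$ is false
everywhere. If $n>0$, then $d(w,\phi_j)>n-1$. So $(w,\phi_j)\in W_{n-1}$ by
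induction, and $(w,p_j)\in W_n$ by \eqref{eq:W}.
\end{proof}

Conversely, the strategies for $\cE_0,\dots,\cE_k$ can be merged into one
annotation, although the set of labels does not depend on $k$.

\begin{lemma}\label{l:complete}
For every tree model and every $k$ there is a certificate such that
$d(v,p_i)>k$ whenever $v\notin\sem{\phi_i^k}$.
\end{lemma}

\begin{proof}
Let $f_n$ be a positional strategy for $\forall$ in $\cE_n$ that wins from all
of $W_n$. Let $\ell(x)$ be the largest $n\leq k$ with $x\in W_n$, and
$\ell(x):=-1$ if there is none. The targets are the vertices with $\ell=-1$. As
edges of weight $0$ we take all moves from live positions of $\exists$, and the
move prescribed by $f_{\ell(x)}$ from each live position $x$ of $\forall$. Then
(C1)--(C3) hold.

An edge of weight $0$ from $x$ stays in $W_{\ell(x)}$, so $\ell$ does not
decrease along it. On an infinite path of such edges, $\ell$ therefore has an
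eventually constant value $n$. From then on the path lies in $W_n$ and follows
$f_n$, so it is won by $\forall$. This proves (C4).

By \eqref{eq:W}, $\ell$ decreases by at most $1$ along an edge of weight $1$.
Hence $d(x)\geq\ell(x)+1$ for all $x$. If $v\notin\sem{\phi_i^k}$, then
$\ell(v,p_i)=k$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}
Let $\bar\Lambda$ be the least solution of $\bar p=\bar\phi^c(\bar p,\bar s)$,
with $\bar s$ left free, so that
$\bar\lambda_k\equiv\bar\Lambda[\bar\phi^k/\bar s]$. Take fresh letters $z_\chi$
for $\chi\in\Sub$, and put
\[
\Theta:=\neg\rho(\bar\Lambda)\wedge\mathit{Cert}\wedge
\Box^*\bigwedge_{\chi\in\Sub}(z_\chi\leftrightarrow\chi^\circ).
\]
Let $C$ be the set of labels over the free letters of $\Theta$. Complete the
data of \S\ref{ss:cert} to a graph scheme by putting
$\mathit{Src}_c:=\{p_i\mid s_i\notin c\}$. Let $k$ be given by
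Proposition~\ref{p:stretch}.

If $\rho(\bar\lambda_k)$ is valid, then so is $\rho(\bar\phi^\omega)$, by
Lemma~\ref{l:below} and monotonicity. Conversely, suppose that
$\rho(\bar\lambda_k)$ fails at the root of some tree. Interpret $\bar s$ as
$\sem{\bar\phi^k}$ and $z_\chi$ as $\sem{\chi^\circ}$, and add the certificate
of Lemma~\ref{l:complete}. Then $\Theta$ holds at the root, and $d(x)>k$ for all
sources $x$.

Proposition~\ref{p:stretch} gives a tree which satisfies (a) and~(b) and whose
root satisfies $\Theta$. From now on we work in this tree. It is homogeneous,
by (b) and the last conjunct of $\Theta$. Put
\[
F_i^n:=\sem{\phi_i^n}\setminus V(s_i).
\]
If $v\in F_i^n$, then $(v,p_i)$ is a source, and $d(v,p_i)\leq n$ by
Lemma~\ref{l:sound}. So each $F_i^n$ is finite by~(a).

We prove $\sem{\bar\phi^n}\subseteq\sem{\bar\Lambda}$ by induction on $n$. The
case $n=0$ is trivial. For the inductive step, indicate the interpretation of
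$\bar p$ by a subscript. Then
\begin{align*}
\sem{\bar\phi^{n+1}}
&\subseteq\sem{\bar\phi(\bar p\vee\bar s)}_{\bar F^n}
&&\text{(monotonicity)}\\
&\subseteq\sem{\bar\phi^c}_{\bar F^n}
&&\text{(Lemma~\ref{l:finite})}\\
&\subseteq\sem{\bar\phi^c}_{\sem{\bar\Lambda}}
&&\text{(induction hypothesis)}\\
&=\sem{\bar\Lambda}
&&\text{(definition of $\bar\Lambda$).}
\end{align*}
Thus $\sem{\bar\phi^\omega}\subseteq\sem{\bar\Lambda}$. Since
$\rho(\bar\Lambda)$ fails at the root, so does $\rho(\bar\phi^\omega)$. \qed

\begin{corollary}\label{c:def}
From a system $\bar\phi$, an index $i$ and a formula $\xi$ without free
occurrences of $\bar p$, one can compute $k$ such that, if $\xi$ is equivalent
to $\phi_i^\omega$, then $\xi\equiv\lambda_{k,i}$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{t:main} to $\rho:=\neg\xi\vee p_i$, and use
Lemma~\ref{l:below}.
\end{proof}

\section{Characterization results}\label{s:char}

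We first solve problems (A) and~(B). We then treat nested constructive
fixpoints and first-order axiomatizability.

\subsection{Constructivity}

\begin{definition}
The fragment $\Cst(p)$ consists of the formulas
\begin{equation}\label{eq:cst}
(\alpha\wedge\sigma)\ \vee\
\bigl(\gamma\wedge\Box^*(\sigma\to p)\bigr)\ \vee\
\bigl(\beta\wedge(\tau\vee\Dia^*(p\wedge\neg\tau))\bigr),
\end{equation}
where $\alpha$ and $\beta$ are positive in $p$, $\gamma\in\Con_{\{p\}}(\muML)$,
$\sigma$ is a finite approximant $\alpha^k$, and $\tau$ is
$\mu p.\sigma\vee\gamma$.
\end{definition}

The first disjunct describes a bounded phase, which produces $\sigma$. The
second describes a continuous phase, which produces $\tau$. The third allows
arbitrary monotone behaviour that does not lead out of $\tau$ from within. Such
freedom is needed: for instance, $p\wedge\beta$ is constructive for every
positive $\beta$.

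\begin{theorem}\label{t:cst}
The following are equivalent for a formula $\phi\in\muML$ positive in $p$:
\begin{enumerate}
\item $\phi$ is constructive in $p$;
\item $\mu p.\phi\equiv\mu p.\psi_k$ for some $k$, where
$\psi_k=\phi^c(p,\phi^k)$;
\item $\phi$ is equivalent to a formula in $\Cst(p)$.
\end{enumerate}
The formula $\psi_k$ is continuous in $p$, and it belongs to $\ML$ or to
$\mucML$ if $\phi$ does. The conditions are decidable, and when they hold, a
suitable $k$ can be computed.
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). Apply Corollary~\ref{c:def} to $\xi:=\mu p.\phi$.

(2)$\Rightarrow$(3). In \eqref{eq:cst}, take $\alpha=\beta=\phi$,
$\gamma=\psi_k$ and $\sigma=\phi^k$. The least fixpoint of $\psi_k$ is
$\mu p.\phi$ and so contains $\sigma$. Hence $\tau\equiv\mu p.\phi$.

The first and third disjuncts imply $\phi$. If the second holds at $v$, then
$\phi(p\vee\sigma)$ holds at $v$ by Lemma~\ref{l:below}, and $p\vee\sigma$
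agrees with $p$ on the submodel generated by $v$. So $\phi$ holds at $v$.
Conversely, suppose that $\phi$ holds at $v$ and $\Dia^*(p\wedge\neg\tau)$ does
not. Then $p$ implies $\tau$ on the generated submodel, so $v$ satisfies
$\phi(\tau)$, which is equivalent to $\tau$. Thus $\phi$ implies the third
disjunct.

(3)$\Rightarrow$(1). Let $\zeta$ be the formula \eqref{eq:cst}. When $p$ is
interpreted as $\sem{\tau}$, each disjunct implies $\tau$. Hence
$\sem{\mu p.\zeta}\subseteq\sem{\tau}$.

The first disjunct gives $\sem{\alpha^n}\subseteq\sem{\zeta^n}$ for $n\leq k$,
by induction. So $\sem{\sigma}\subseteq\sem{\zeta^k}$, and
$\Box^*(\sigma\to p)$ holds everywhere from stage $k$ on. The second disjunct
then gives $\sem{(\sigma\vee\gamma)^n}\subseteq\sem{\zeta^{k+n}}$, again by
induction. By Fact~\ref{f:con}(1) we obtain
$\sem{\tau}\subseteq\sem{\zeta^\omega}$. So $\zeta$ is constructive, and hence
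so is every positive formula equivalent to it.

The properties of $\psi_k$ are in Lemma~\ref{l:syntax}. To decide the
conditions, compute the number $k$ of Corollary~\ref{c:def} for
$\xi=\mu p.\phi$ and test the equivalence in~(2).
\end{proof}

\subsection{Nested fixpoints}
Call a formula \emph{hereditarily constructive} if $\chi$ is constructive in
$x$ for each subformula $\mu x.\chi$, and $\neg\chi[\neg x/x]$ is constructive
in $x$ for each subformula $\nu x.\chi$. Here the other free variables of
$\chi$ are treated as proposition letters.

\begin{corollary}
The hereditarily constructive formulas have the same expressive power as
$\mucML$.
\end{corollary}

\begin{proof}
Formulas of $\mucML$ are hereditarily constructive by Fact~\ref{f:con}(1). For
the converse we translate formulas into $\mucML$ by induction, in such a way
that a variable occurs free with a given polarity in the translation only if it
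does so in the original.

Consider $\mu x.\chi$, and let $\chi'\in\mucML$ be the translation of $\chi$.
It is positive in $x$ and equivalent to $\chi$, and hence constructive in $x$.
By Theorem~\ref{t:cst} and Lemma~\ref{l:syntax}, $\mu x.\chi'$ is equivalent to
a formula of $\mucML$ with no new literals. Greatest fixpoints are handled by
duality, and the other connectives are left unchanged.
\end{proof}

By \citet{CFVZ20}, these formulas therefore express, over trees, exactly the
bisimulation-invariant properties of weak monadic second-order logic.

\subsection{First-order axiomatizability}
The negations of formulas in $\Con_\varnothing(\ML)$ are the formulas built by
$\wedge$, $\vee$, $\Box$ and $\nu$ from bound variables and from basic modal
formulas that contain no bound variables. We call these
\emph{$\Box\nu$-formulas}.

\begin{theorem}
The following conditions on $\eta\in\muML$ are equivalent and decidable:
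\begin{enumerate}
\item the class of pointed models of $\eta$ is axiomatizable by a set of
first-order formulas;
\item it is axiomatizable by a set of basic modal formulas;
\item $\eta$ is equivalent to a $\Box\nu$-formula.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Leftrightarrow$(2). A class of pointed models is definable by a set of
basic modal formulas iff it is closed under bisimulations and ultraproducts and
its complement is closed under ultrapowers \citep[Theorem~2.75]{BRV01}. With
\L o\'s's theorem this gives one direction, and the standard translation gives
the other.

(3)$\Rightarrow$(2). Call a property \emph{open} if it is a possibly infinite
disjunction of basic modal formulas. Open properties are closed under $\wedge$,
$\Dia$ and arbitrary disjunctions. By induction on $\gamma\in\Con_X(\ML)$,
substituting open properties for the letters of $X$ in $\gamma$ yields an open
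property. For $\mu y.\gamma'$ we use that the fixpoint is the union of its
finite approximants. In particular, the negation of a $\Box\nu$-formula is
open.

(2)$\Rightarrow$(3). We use the finite unfoldings of an automaton, as in work
on modal definability and separability \citep{O99,JK25}. We may assume that
$\eta$ is satisfiable. Take a disjunctive automaton for $\eta$, and delete the
states that accept no point, together with the transitions that mention them.
Identify a label with the conjunction of literals describing it. Consider the
basic modal system, in fresh letters $p_a$ for $a\in A$, given by
\[
\phi_a:=\neg\bigvee_{c\in C}\ \bigvee_{B\in\Delta(a,c)}
\bigl(c\wedge\nabla\{\neg p_b\mid b\in B\}\bigr).
\]
It is positive in the $p_b$. By induction on $n$, a point accepted from $a$
satisfies $\neg\phi_a^n$.

Conversely, we claim that a point $v$ satisfying $\neg\phi_a^n$ agrees, on all
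basic modal formulas of depth less than $n$, with some point accepted from $a$.
For $n=0$ this holds because $a$ accepts some point. For $n+1$, choose
$B\in\Delta(a,c(v))$ and a full relation $Z\subseteq B\times R[v]$ such that
$w$ satisfies $\neg\phi_b^n$ for all $(b,w)\in Z$. For each such pair take a
pointed model as given by the induction hypothesis. Form their disjoint union,
and add a point that has the valuation of $v$ and has their designated points
as successors. This point is accepted from $a$, and it agrees with $v$ on
formulas of depth at most $n$. This proves the claim.

It follows that a point outside $\sem{\phi_{a_I}^\omega}$ satisfies every basic
modal consequence of $\eta$. By~(2) it satisfies $\eta$. So $\neg\eta$ is
equivalent to $\phi_{a_I}^\omega$, and Corollary~\ref{c:def} gives
\begin{equation}\label{eq:fo}
\eta\equiv\neg\lambda_{k,a_I}.
\end{equation}
The right-hand side is a $\Box\nu$-formula by Lemma~\ref{l:syntax}.

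The system $\bar\phi$ and the number $k$ can be computed from any satisfiable
$\eta$. So the three conditions are decided by testing \eqref{eq:fo}.
\end{proof}

\section{Future work}\label{s:future}

We close with two questions that our proofs leave open.

\subsection*{Complexity}
The number $k$ comes from the memory of a winning strategy, and we have made no
attempt to optimize it. How long must the initial phase be, as a function of
the size of a constructive formula? What is the exact complexity of
first-order axiomatizability?

\subsection*{Other modalities}
Proposition~\ref{p:stretch} uses that edges never point towards the root, and
Lemma~\ref{l:finite} uses that successors can be duplicated. The first property
fails for converse modalities, and the second for graded ones. We do not know
whether the equivalence of (1) and~(2) in Theorem~\ref{t:cst} has an analogue
for the two-way or the graded $\mu$-calculus.

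\end{document}
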